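\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\metric}[2]{\langle #1, #2\rangle}
\newcommand{\nks}{\ensuremath{S^3\times S^3}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ric}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

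\title[Periods and energy growth of sequences of harmonic maps]{Periods and energy growth of sequences of harmonic maps in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dioos, Van der Veken and Vrancken attached to a non-conformal harmonic map~$f$ from a surface into the 3-sphere a sequence of such maps~$f^p$, away from the zeros of the Hopf differential, and determined when~$f^1$ is congruent to~$f$. We extend the sequence over these zeros and determine, for every~$N$, when~$f^N$ is congruent to~$f$. On a compact surface we prove that the energy of~$f^p$ grows quadratically in both directions, unless~$f$ factors through a torus or maps into a great circle. If the Hopf differential has simple zeros, we find the energies in closed form. The results apply to closed $H$-surfaces and to compact almost complex surfaces in~$\nks$.
\end{abstract}

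\maketitle

\section{Introduction}
\label{sec:intro}

Let~$f\colon S\to S^3$ be a harmonic map from a connected Riemann surface into the unit 3-sphere. Its Hopf differential~$\metric{f_z}{f_z}\,dz^2$ is holomorphic, and we call~$f$ non-conformal if this differential is not identically zero. Dioos, Van der Veken and Vrancken~\cite{dvv} used a coordinate in which~$\metric{f_z}{f_z}=-1$ to define two mutually inverse transforms~$f^+$ and~$f^-$ of such a map. Iteration gives a sequence of harmonic maps~$f^p$, $p\in\Z$. They also proved that~$f^1$ is congruent to~$f$ only for a two-parameter family of parametrized Clifford tori. Their coordinate does not exist at a zero of the Hopf differential, so the construction does not cover a compact surface of higher genus.

In Section~\ref{sec:transforms} we remove this restriction. We write the Hopf differential as~$-\omega^2$ for a holomorphic one-form~$\omega$. This may require passing to a double cover, which cannot be avoided. Theorem~\ref{thm:transforms} says that every~$f^p$ is then a harmonic map on the whole surface.

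In Section~\ref{sec:periodic} we solve the congruence problem for an arbitrary number~$N$ of steps (Theorem~\ref{thm:periodic}). The maps for which~$f^N$ is a rotation of~$f$ come from a $2N$-dimensional family of harmonic maps of the plane. Apart from maps into great circles, $f^N$ is congruent to~$f$ by an orientation reversing isometry exactly when~$N$ is even and~$f^{N/2}$ maps into a great 2-sphere. Every~$N$ is the least period of the sequence of some harmonic torus (Proposition~\ref{prop:tori}).

Our main result is Theorem~\ref{thm:main}, which concerns a compact surface~$S$ of genus~$g$. If~$f$ factors through a torus or maps into a great circle, the energy is constant along the sequence. In \emph{every} other case there are integers~$c_\pm$ such that
\[
  E(f^p)=\pi c_\pm\,p^2+O(|p|)\quad\text{as } p\to\pm\infty,\qquad 2\le c_\pm\le 4g-4.
\]
The upper bound is attained. In particular, one such map produces infinitely many harmonic maps of~$S$ with the same Hopf differential and unbounded energy. If the Hopf differential of a map from a surface of genus~$g_0\ge2$ has simple zeros, then on the double cover
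\[
  E(f^p)=E(f^0)+4\pi(g_0-1)\bigl(3p^2-\tfrac12(1-(-1)^p)\bigr)
\]
for all~$p$ (Corollary~\ref{cor:exact}). In Section~\ref{sec:acsurfaces} we carry these results over to $H$-surfaces and to almost complex surfaces in the nearly K\"ahler manifold~$\nks$.

The closest later work known to us is that of Dioos and Van der Veken~\cite{dv}, who treat the case in which~$f$ and~$f^+$ have the same energy density. Several of our tools are known. The transforms turn out to be instances of Uhlenbeck's addition of a uniton~\cite{uhlenbeck}; see also~\cite{cp}. The change of energy in a single step is a form of Valli's formula~\cite{valli}. Following the energy along a sequence is a familiar method for harmonic sequences and for Willmore sequences~\cite{lp}. The link between sigma models and the Ablowitz--Ladik lattice~\cite{al}, used in Section~\ref{sec:periodic}, is due to Barashenkov and Getmanov~\cite{bg} and Vekslerchik~\cite{vek}, and the lattice shift was applied to complex sine-Gordon vortices in~\cite{bp}. Harmonic maps were constructed from commuting flows in~\cite{bfpp}. Finally, Gerding proved that a compact branched constant mean curvature surface of higher genus with abelian holonomy covers a torus or a round sphere (see the introduction of~\cite{heller}), and Lemma~\ref{lem:factor} is a non-conformal counterpart of this. The main new steps are the analysis of the whole sequence at a zero of~$\omega$ (Lemma~\ref{lem:local}) and the proof that subquadratic growth in one direction forces abelian holonomy (Lemma~\ref{lem:holonomy}).

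\section{Harmonic maps and flat connections}
\label{sec:harmmaps}

We identify the complexified quaternions~$\HH\otimes\C$ with the complex $2\times2$ matrices, so that~$S^3=SU(2)$ and~$\R^3=\im\HH=\mathfrak{su}(2)$. The Hermitian adjoint is denoted by~$\dagger$. A traceless matrix~$Y$ satisfies~$Y^2=-\metric{Y}{Y}I$ and~$|Y|^2=\frac12\tr YY^\dagger$. A \emph{rotation} is an element of~$SO(4)$, that is, a map~$f\mapsto g_1fg_2$ with~$g_1,g_2\in SU(2)$. We write~$z=x+iy$, $\p=\p/\p z$ and~$\pb=\p/\p\bar z$.

Let~$a=A\,dz-A^\dagger d\bar z$ be an $\mathfrak{su}(2)$-valued one-form on~$S$. On the trivial bundle~$S\times\C^2$ consider the connections~$\nabla=d+\frac12a$ and
\begin{equation}
\label{eq:family}
 \nabla^\lambda=d+a_\lambda=\nabla+\tfrac12\lambda^{-1}A\,dz-\tfrac12\lambda A^\dagger d\bar z,\qquad\lambda\in\C^*.
\end{equation}
They are unitary for~$|\lambda|=1$, and~$a_{-1}=0$, $a_1=a$. We call~$a$ a \emph{current} if all~$\nabla^\lambda$ are flat. It is well known~\cite{hitchin,uhlenbeck} that~$f$ is harmonic if and only if~$f^{-1}df$ is a current. Locally every current has this form, so currents are real analytic, as harmonic maps are. The Hopf differential of~$a$ is~$\metric{A}{A}\,dz^2$ and its energy is
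\[
  E(a)=2\int_S|A|^2\,dx\,dy.
\]
For~$a=f^{-1}df$ this is~$E(f)=\frac12\int_S|df|^2$. We give~$S\times\C^2$ the holomorphic structure~$\nabla_{\bar z}$. The coefficient of~$\lambda^{-1}$ in the curvature of~\eqref{eq:family} shows that~$A$ is holomorphic.

From now on the Hopf differential is not identically zero, and we fix a holomorphic one-form~$\omega=h\,dz$ such that
\[
  \metric{A}{A}=-h^2,\qquad\text{that is,}\qquad A^2=h^2I.
\]
If there is no such form, we first replace~$S$ by the Riemann surface of the square root, a possibly branched double cover. For~$q\in S$ let~$k(q)$ and~$b(q)$ be the orders of vanishing of~$h$ and~$A$ at~$q$. We call~$\delta(q)=k(q)-b(q)$ the \emph{defect} at~$q$. Clearly~$0\le\delta\le k$.

\begin{lemma}
\label{lem:lines}
There are unique holomorphic line subbundles~$L^\pm$ of~$S\times\C^2$ on which~$A$ acts as~$\pm h$. The lines~$L^+_q$ and~$L^-_q$ are distinct if and only if~$\delta(q)=0$.
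\end{lemma}
\begin{proof}
Take a coordinate centred at~$q$ and a holomorphic frame. The matrix~$A\mp hI$ is holomorphic and has rank one where~$h\ne0$. Its kernel is spanned there by a holomorphic vector, which is non-zero at~$q$ after division by a power of~$z$. This defines~$L^\pm$. Now write~$A=z^bA'$ and~$h=z^bh'$ with~$A'(q)\neq0$. Then~$L^\pm_q$ is an eigenline of~$A'(q)$ with eigenvalue~$\pm h'(q)$. If~$\delta(q)=0$, these eigenvalues differ. Otherwise~$A'(q)$ is nilpotent and has only one eigenline.
\end{proof}

An \emph{adapted frame} is a local map~$F$ into~$SU(2)$ whose first column spans~$L^+$. Since~$L^+$ is holomorphic and~$\nabla$ is unitary, there are smooth functions~$U,V,\gamma$ with
\begin{equation}
\label{eq:frame}
 F^{-1}AF=\begin{pmatrix}h&2U\\0&-h\end{pmatrix},\qquad
 F^{-1}\nabla_zF=\begin{pmatrix}\gamma&0\\V&-\gamma\end{pmatrix}.
\end{equation}
The connection form of~$\nabla^\lambda$ in this frame is
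\begin{equation}
\label{eq:Omega}
 \Omega(\lambda)=
 \begin{pmatrix}\gamma+\frac{h}{2\lambda}&\lambda^{-1}U\\V&-\gamma-\frac{h}{2\lambda}\end{pmatrix}dz
 -\begin{pmatrix}\bar\gamma+\frac{\lambda\bar h}{2}&\bar V\\\lambda\bar U&-\bar\gamma-\frac{\lambda\bar h}{2}\end{pmatrix}d\bar z,
\end{equation}
and its flatness for all~$\lambda$ is equivalent to the compatibility conditions
\begin{equation}
\label{eq:comp}
 \pb U=2\bar\gamma U-h\bar V,\qquad
 \pb V=-2\bar\gamma V+h\bar U,\qquad
 \pb\gamma+\p\bar\gamma=|V|^2-|U|^2.
\end{equation}
Any other adapted frame is~$F\diag(e^{i\chi},e^{-i\chi})$ with~$\chi$ real. This change replaces $(U,V,\gamma)$ by~$(e^{-2i\chi}U,e^{2i\chi}V,\gamma+i\p\chi)$.

\section{The transforms on the whole surface}
\label{sec:transforms}

Let~$P^\pm$ be the orthogonal projection onto~$L^\pm$. Then~$n^\pm=i(2P^\pm-I)$ is a unit imaginary quaternion, and we define
\[
  f^\pm=fn^\pm,\qquad a^\pm=(n^\pm)^{-1}an^\pm+(n^\pm)^{-1}dn^\pm.
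\]
Replacing~$\omega$ by~$-\omega$ interchanges the two transforms. They are different because~$L^+\ne L^-$, and this is why a square root of the Hopf differential is needed.

\begin{theorem}
\label{thm:transforms}
The transforms~$f^\pm$ are harmonic maps on all of~$S$, with the same Hopf differential as~$f$, and~$(f^+)^-=(f^-)^+=f$. The same holds for currents. In a coordinate with~$\omega=dz$ they are the transforms of~\cite{dvv}:
\begin{equation}
\label{eq:old}
  f^\pm=\frac{\pm2f_y+f(\alpha\times\beta)}{|f_y|^2},\qquad\text{where } f_x=f\alpha,\ f_y=f\beta.
\end{equation}
Moreover, the connections~\eqref{eq:family} of~$a^+$ are~$\Gamma(\lambda)^{-1}\circ\nabla^\lambda\circ\Gamma(\lambda)$, where
\[
 \Gamma(\lambda)=P^+-\lambda(I-P^+).
\]
\end{theorem}
\begin{proof}
In an adapted frame~$\Gamma(\lambda)=\diag(1,-\lambda)$. Conjugating~\eqref{eq:Omega} by this matrix, we find that the flat connection~$\Gamma^{-1}\circ\nabla^\lambda\circ\Gamma$ equals
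\[
 \nabla^++\tfrac12\lambda^{-1}A^+dz-\tfrac12\lambda(A^+)^\dagger d\bar z,
\]
where~$\nabla^+$ is unitary and
\begin{equation}
\label{eq:plus}
 F^{-1}A^+F=\begin{pmatrix}h&0\\-2V&-h\end{pmatrix},\qquad
 F^{-1}\nabla^+_zF=\begin{pmatrix}\gamma&-U\\0&-\gamma\end{pmatrix}.
\end{equation}
For~$\lambda=-1$ this connection is~$d$, since~$\Gamma(-1)=I$. Hence it is the family~\eqref{eq:family} of the current~$A^+dz-(A^+)^\dagger d\bar z$. As~$\Gamma(1)=-in^+$, this current is~$a^+$, which equals~$(f^+)^{-1}df^+$. So~$f^+$ is harmonic. By~\eqref{eq:plus} we have~$(A^+)^2=h^2I$, and~$A^+$ acts as~$-h$ on~$(L^+)^\perp$. Therefore~$(f^+)^-=fn^+(-n^+)=f$. The statements with the opposite sign follow on replacing~$\omega$ by~$-\omega$.

Let~$\omega=dz$. At a given point there are a positive orthonormal basis~$e_1,e_2,e_3$ of~$\im\HH$ and a number~$\phi\ge0$ with~$\alpha=2\sinh\phi\,e_1$ and~$\beta=2\cosh\phi\,e_2$. The right hand side of~\eqref{eq:old} is~$fn$ with~$n=\pm\sech\phi\,e_2+\tanh\phi\,e_3$, which is the definition in~\cite{dvv}. Multiplying out with~$A=\sinh\phi\,e_1-i\cosh\phi\,e_2$ gives~$A(1-in)=\pm(1-in)$. So the orthogonal projection~$\frac12(1-in)$ is~$P^\pm$, and~$n=n^\pm$.
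\end{proof}

We define~$f^0=f$ and~$f^{p\pm1}=(f^p)^\pm$, and likewise~$a^p$. Objects belonging to the $p$th member get a subscript~$p$. From~\eqref{eq:plus} we have
\begin{equation}
\label{eq:perp}
  L^-_{p+1}=(L^+_p)^\perp.
\end{equation}
The vector~$f(\alpha\times\beta)$ in~\eqref{eq:old} is the triple cross product of~$f,f_x,f_y$ in~$\R^4$. Hence, for~$R\in O(4)$,
\begin{equation}
\label{eq:isometry}
 (Rf)^p=Rf^p\ \text{ if }\det R=1,\qquad (Rf)^p=(-1)^pRf^{-p}\ \text{ if }\det R=-1.
\end{equation}
If~$f$ maps into a great circle, then~$L^\pm$ are constant and every~$f^p$ is a rotation of~$f$.

Two further quantities will be used throughout. The first is
\[
  \rho_p=\tfrac12(|A_p|^2+|h|^2)=|h|^2+|U_p|^2=|h|^2+|V_{p-1}|^2,
\]
where we have used~\eqref{eq:frame} and~\eqref{eq:plus}. The second is the one-form
\[
  \theta_p=t_p\,dz,\qquad t_p=-U_pV_p/h.
\]
It is defined away from the zeros of~$\omega$ and does not depend on the frame or the coordinate. The first two equations in~\eqref{eq:comp} give
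\begin{equation}
\label{eq:dbart}
  \pb t_p=|V_p|^2-|U_p|^2=\rho_{p+1}-\rho_p.
\end{equation}

\section{Periodic sequences}
\label{sec:periodic}

We first show that, locally, a sequence is the same thing as a solution of two flows of the Ablowitz--Ladik lattice.

\begin{proposition}
\label{prop:AL}
Let~$D\subset\C$ be a simply connected domain and~$\omega=dz$. Harmonic maps~$f\colon D\to S^3$ with Hopf differential~$-dz^2$, up to rotations, correspond bijectively to smooth solutions~$(u_p)_{p\in\Z}$ of
\begin{equation}
\label{eq:AL}
  \p u_p=-(1+|u_p|^2)\,u_{p+1},\qquad \pb u_p=(1+|u_p|^2)\,u_{p-1},
\end{equation}
up to a common constant factor of modulus one. The map~$f^+$ corresponds to the shifted solution~$(u_{p+1})$. Furthermore~$\rho_p=1+|u_p|^2$ and~$t_p=-\bar u_pu_{p+1}$.
\end{proposition}
\begin{proof}
By~\eqref{eq:comp} and~\eqref{eq:dbart}, the imaginary part of~$(\gamma+\frac12UV)\,dz$ is closed. So there is an adapted frame on~$D$ with~$\gamma=-\frac12UV$, and it is unique up to a constant diagonal factor. We call such a frame normal. In a normal frame~\eqref{eq:comp} reduces to
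\begin{equation}
\label{eq:UV}
  \pb U=-(1+|U|^2)\bar V,\qquad \pb V=(1+|V|^2)\bar U,
\end{equation}
the third condition being a consequence of these two.

Let~$F$ be normal for~$f$, let~$\sigma=1+|V|^2$ and put
\[
  F'=\sigma^{-1/2}F\begin{pmatrix}1&\bar V\\-V&1\end{pmatrix}.
\]
By~\eqref{eq:plus} this frame is adapted to~$f^+$, with~$U'=\bar V$ and
\[
  \gamma'=\frac{\bar V\p V-V\p\bar V}{2\sigma}+\frac{\gamma(1-|V|^2)+UV}{\sigma}=\frac{\bar V\p V}{2\sigma}.
\]
Here we used~$\p\bar V=\sigma U$ and~$\gamma=-\frac12UV$. The first condition in~\eqref{eq:comp} for~$F'$ reads $\p V=2\gamma'V-V'$. It follows that~$V'=-\p V/\sigma$ and~$\gamma'=-\frac12U'V'$, so~$F'$ is normal. The assignment~$F\mapsto F'$ commutes with constant diagonal factors, so it is a bijection between the normal frames of~$f$ and those of~$f^+$. One normal frame of~$f$ thus determines normal frames of all~$f^p$, with~$V_p=\bar U_{p+1}$. For~$u_p=\bar U_p$, the equations~\eqref{eq:UV} become~\eqref{eq:AL}.

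Conversely, given a solution, put~$h=1$, $U=\bar u_0$, $V=u_1$ and~$\gamma=-\frac12UV$. Then~$\Omega(\lambda)$ is flat. Solve~$F^{-1}dF=\Omega(-1)$ and~$G^{-1}dG=\Omega(1)$ in~$SU(2)$ and set~$f=GF^{-1}$. The connections~\eqref{eq:family} of~$f$ have the form~$\Omega(\lambda)$ in the frame~$F$. So~$f$ is harmonic and~$F$ is normal for it. The solution attached to~$f$ is the given one, because~$u_0$ determines all~$u_p$. Finally, for any~$f$ with these data, $F$ and~$G=fF$ satisfy the two equations above. They are therefore unique up to constant left factors, and~$f$ is unique up to a rotation.
\end{proof}

From~\eqref{eq:AL} we get~$\p\log\rho_p=-\bar u_pu_{p+1}+\bar u_{p-1}u_p$. In an arbitrary coordinate, away from the zeros of~$\omega$, this says that
\begin{equation}
\label{eq:step}
  t_p-t_{p-1}=\p\log\bigl(\rho_p/|h|^2\bigr).
\end{equation}

Now fix~$N\ge1$ and~$\vartheta\in\R/2\pi\Z$, and impose the condition
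\begin{equation}
\label{eq:quasi}
  u_{p+N}=e^{i\vartheta}u_p.
\end{equation}
Then~\eqref{eq:AL} defines two real vector fields~$\p_x$ and~$\p_y$ on the space~$\C^N$ of values $(u_1,\dots,u_N)$. They commute, because~\eqref{eq:AL} gives
\[
  \pb\p u_p=-(1+|u_p|^2)(u_p+u_{p-1}\bar u_pu_{p+1})=\p\pb u_p.
\]
By~\eqref{eq:step} they preserve the proper function~$\prod_{p=1}^N(1+|u_p|^2)$, so they are complete. Hence every~$v\in\C^N$ is the value at~$z=0$ of a unique solution on the whole plane. We denote the corresponding harmonic map by~$\Phi_{v,\vartheta}\colon\C\to S^3$. For~$v=0$ it maps into a great circle.

\begin{theorem}
\label{thm:periodic}
Let~$f\colon S\to S^3$ be a non-conformal harmonic map, let~$w$ be a primitive of~$\omega$ on the universal cover of~$S$, and let~$N\ge1$.
\begin{enumerate}
\item[(a)] The map~$f^N$ is a rotation of~$f$ if and only if the lift of~$f$ is a rotation of~$\Phi_{v,\vartheta}\circ w$ for some~$v\in\C^N$ and some~$\vartheta$. Up to rotations, the maps~$\Phi_{v,\vartheta}$ with~$v\ne0$ are parametrized bijectively by the $2N$-dimensional manifold
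\[
  \bigl((\C^N\setminus\{0\})/U(1)\bigr)\times\R/2\pi\Z.
\]
\item[(b)] Suppose that~$f$ does not map into a great circle. Then~$f^N=Rf$ for some~$R\in O(4)$ with~$\det R=-1$ if and only if~$N$ is even and~$f^{N/2}$ maps into a great 2-sphere.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose that~$f^N$ is a rotation of~$f$, and take a disc in the universal cover on which~$w$ is a coordinate. By Proposition~\ref{prop:AL}, the solution attached to~$f$ on this disc satisfies~\eqref{eq:quasi} for some~$\vartheta$. It is therefore the restriction of one of the solutions on~$\C$ found above. So~$f$ is a rotation of~$\Phi_{v,\vartheta}\circ w$ on the disc, and by analyticity on the whole universal cover. The converse follows from Proposition~\ref{prop:AL} and~$(\Phi\circ w)^p=\Phi^p\circ w$. The last assertion is also contained in Proposition~\ref{prop:AL}, since a non-zero solution determines~$\vartheta$.

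(b) If~$f^N=Rf$ with~$\det R=-1$, then~$f^{N+p}=(-1)^pRf^{-p}$ for all~$p$, by~\eqref{eq:isometry}. For~$N=2j$ we take~$p=-j$ and see that the image of~$f^j$ is fixed pointwise by~$(-1)^jR\ne I$. So it lies in a great 2-sphere. For~$N=2j+1$ we take~$p=-j$ and~$p=-j-1$ and obtain~$f^j=-R^2f^j$. Both~$1$ and~$-1$ are eigenvalues of~$R$, so~$\ker(R^2+I)$ has dimension at most two. Then~$f^j$, and hence~$f$, maps into a great circle, which was excluded. Conversely, if~$f^j=Rf^j$ for a reflection~$R$, then~\eqref{eq:isometry} gives~$f^{2j}=(-1)^jRf$.
\end{proof}

For~$N=1$ the function~$|u_0|$ is constant, and we recover the two-parameter family of Clifford tori in~\cite[Theorems~4.3 and~4.4]{dvv}. These maps are doubly periodic. There are doubly periodic examples for all other~$N$ as well.

\begin{proposition}
\label{prop:tori}
For every~$N\ge2$ there is a non-conformal harmonic map~$f$ from a torus into~$S^3$ such that~$f^p$ is congruent to~$f$ if and only if~$N$ divides~$p$.
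\end{proposition}
\begin{proof}
We use Jacobi elliptic functions with modulus~$\kappa\in(0,1)$ and quarter period~$K$. Let~$s_0,c_0,d_0$ be the values of~$\sn,\cn,\dn$ at~$\eta=2K/N$. With~$\xi=2s_0x/d_0$, put
\[
  f(\xi,y)=\bigl(\dn\xi\;e^{2iy/d_0},\ \kappa\sn\xi\;e^{2ic_0y/d_0}\bigr)\in S^3\subset\C^2.
\]
The identities~$\dn''=\kappa^2(2\sn^2-1)\dn$ and~$\sn''=(2\kappa^2\sn^2-1-\kappa^2)\sn$ show that~$f_{xx}+f_{yy}$ is a multiple of~$f$, so~$f$ is harmonic. With~$\Delta=1-\kappa^2s_0^2\sn^2\xi$ we have
\[
 |f_x|^2=4d_0^{-2}\kappa^2s_0^2\cn^2\xi,\qquad |f_y|^2=4d_0^{-2}\Delta,\qquad\metric{f_x}{f_y}=0.
\]
Hence~$\metric{f_z}{f_z}=-1$. Leaving out the two exponential factors, the triple cross product of~$f,f_x,f_y$ is~$4i\varepsilon d_0^{-2}\kappa s_0\cn\xi\,(-c_0\kappa\sn\xi,\dn\xi)$ for a fixed sign~$\varepsilon$. In the same notation~\eqref{eq:old} gives
\[
 f^+=\frac{i}{\Delta}\bigl(d_0\dn\xi-\varepsilon\kappa^2s_0c_0\sn\xi\cn\xi,\ \kappa c_0d_0\sn\xi+\varepsilon\kappa s_0\cn\xi\dn\xi\bigr).
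\]
By the addition theorems this is~$if(\xi+\varepsilon\eta,y)$, and so~$f^p=i^pf(\xi+\varepsilon p\eta,y)$. If~$N$ divides~$p$, this is a rotation of~$f$. If not, then~$f^p_x$ and~$f_x$ have different zeros, so the two maps are not congruent.

The map~$f$ is periodic in~$x$, and it is periodic in~$y$ when~$c_0$ is rational. For~$N=2$ we have~$c_0=0$. For~$N\ge3$ the number~$c_0=\cn(2K/N)$ tends to~$\cos(\pi/N)>0$ as~$\kappa\to0$ and to~$0$ as~$\kappa\to1$. By continuity it is rational for infinitely many~$\kappa$.
\end{proof}

\section{Sequences on compact surfaces}
\label{sec:compact}

The lemmas in this section are about an arbitrary current~$a$ with Hopf differential~$-\omega^2$. We begin with the behaviour of its sequence at a zero~$q$ of~$\omega$, of order~$k$. Take a coordinate centred at~$q$.

By~\eqref{eq:dbart} the function~$\pb t_p$ extends smoothly over~$q$, and~$t_p=O(|z|^{-k})$. Subtracting a smooth solution of the $\pb$-equation, we see that~$t_p$ is the sum of a smooth function and a unique polynomial in~$1/z$ without constant term. We call this polynomial the \emph{polar part} of~$t_p$. Let~$m_p=m_p(q)$ be its degree, with~$m_p=0$ if it vanishes, and let~$r_p=r_p(q)$ be its coefficient of~$1/z$.

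\begin{lemma}
\label{lem:local}
The polar parts of~$t_p$ and~$t_{p-1}$ differ only in the coefficient of~$1/z$, and
\begin{equation}
\label{eq:local}
  r_p=r_{p-1}-\delta_p,\qquad m_p=\max(0,\,\delta_p+\delta_{p+1}-k).
\end{equation}
Consequently one of the following holds at~$q$.
\begin{enumerate}
\item[(a)] $m_0\ge2$, and~$\delta_p+\delta_{p+1}=k+m_0$ for all~$p$.
\item[(b)] $m_p\le1$ for all~$p$. The set~$J=\{p\mid m_p=0\}$ is a possibly empty interval of integers. If~$p\notin J$, then~$\delta_p+\delta_{p+1}=k+1$. If~$p-1,p\in J$, then~$\delta_p=0$.
\end{enumerate}
In particular, $\delta_p+\delta_{p+1}$ has a constant value~$c_\pm(q)$ for all sufficiently large~$\pm p$, and either~$c_\pm(q)=0$ or~$k+1\le c_\pm(q)\le2k$.
\end{lemma}
\begin{proof}
The matrix~$A_p$ is~$z^{k-\delta_p}$ times a smooth matrix that does not vanish at~$q$. So~$\rho_p/|h|^2$ is~$|z|^{-2\delta_p}$ times a smooth positive function. By~\eqref{eq:step} the polar part of~$t_p-t_{p-1}$ is~$-\delta_p/z$.

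By~\eqref{eq:frame} the function~$U_p/z^{k-\delta_p}$ is smooth. If~$\delta_p>0$ it is non-zero at~$q$, because the diagonal entries of~$A_p/z^{k-\delta_p}$ then vanish there. By~\eqref{eq:plus} the same is true of~$V_p/z^{k-\delta_{p+1}}$, with~$\delta_{p+1}$ in place of~$\delta_p$. Thus
\[
  t_p=z^{k-\delta_p-\delta_{p+1}}\,\tilde t
\]
with~$\tilde t$ smooth. If~$\delta_p+\delta_{p+1}\le k$, there is no polar part. If~$\delta_p+\delta_{p+1}>k$, both defects are positive, since neither exceeds~$k$. Then~$\tilde t(q)\ne0$ and~$m_p=\delta_p+\delta_{p+1}-k$. This proves~\eqref{eq:local}.

If~$m_0\ge2$, then~$m_p=m_0$ for all~$p$, which is case~(a). Otherwise every polar part is~$r_p/z$ and~$J=\{p\mid r_p=0\}$. The differences~$r_{p-1}-r_p=\delta_p$ are non-negative, so~$J$ is an interval, and~(b) follows from~\eqref{eq:local}. In this case~$c_+(q)=0$ if~$J$ is unbounded above and~$c_+(q)=k+1$ if it is not. The same applies to~$c_-(q)$.
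\end{proof}

For the rest of this section~$S$ is compact of genus~$g$. We put~$E_p=E(a^p)$ and
\[
  c_\pm=\sum_q c_\pm(q),
\]
where sums over~$q$ run over the zeros of~$\omega$.

\begin{lemma}
\label{lem:energy}
For all~$p\in\Z$ we have~$E_{p+1}-2E_p+E_{p-1}=4\pi\sum_q\delta_p(q)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dbart} we have~$d\theta_p=2i(\rho_{p+1}-\rho_p)\,dx\wedge dy$. Apply Stokes' theorem outside small discs around the zeros of~$\omega$ and let the radii tend to zero. This gives
\[
  E_{p+1}-E_p=4\int_S(\rho_{p+1}-\rho_p)\,dx\,dy=-4\pi\sum_qr_p(q).
\]
Now take differences and use~\eqref{eq:local}.
\end{proof}

It remains to decide when~$c_+$ or~$c_-$ vanishes. The hypothesis~$c_+=0$ concerns only one end of the sequence, and we use compactness to draw a conclusion about all of it.

\begin{lemma}
\label{lem:holonomy}
If~$c_+=0$ or~$c_-=0$, then every connection~$\nabla^\lambda_p$ has abelian holonomy.
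\end{lemma}
\begin{proof}
For fixed~$\lambda$ the connections~$\nabla^\lambda_p$ are gauge equivalent, by Theorem~\ref{thm:transforms}. After changing the sign of~$\omega$ and shifting the index if necessary, we may therefore assume that~$\delta_p\equiv0$ for all~$p\ge1$, and consider only~$\nabla^\lambda=\nabla^\lambda_0$. We first prove that~$\nabla^\lambda$ is reducible for small~$\lambda\ne0$.

Let~$L=L^+_0$ and let~$s$ be a section of~$\Hom(L,L^\perp)$. In an adapted frame its graph is spanned by~$\psi=F(1,s)^T$, and the graph is parallel if and only if~$\det(\psi,\nabla^\lambda\psi)=0$. Multiplying the $(1,0)$-part of this form by~$\lambda$, we obtain from~\eqref{eq:Omega}
\begin{align*}
 \Ric(\lambda,s)&=\bigl(\lambda(\p s-2\gamma s+V)-hs-Us^2\bigr)\,dz\\
 &\quad+\bigl(\pb s+2\bar\gamma s+\bar Vs^2+\lambda(\bar hs-\bar U)\bigr)\,d\bar z.
\end{align*}
This is a global one-form with values in~$\Hom(L,L^\perp)$. Let~$\mathcal X$ be the Sobolev space of sections of class~$H^3$, and~$\mathcal Y$ the space of such one-forms of class~$H^2$. Since~$H^2$ is closed under products in dimension two, $\Ric\colon\C\times\mathcal X\to\mathcal Y$ is a continuous polynomial map. We have~$\Ric(0,0)=0$, and the derivative with respect to~$s$ at the origin is
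\[
  Ts=-hs\,dz+(\pb s+2\bar\gamma s)\,d\bar z.
\]
The operator~$T$ is injective because of its $(1,0)$-part. It has closed range because of the elliptic estimate for its $(0,1)$-part and Rellich's theorem. So it has a bounded complex linear left inverse~$T'$. By the inverse function theorem, $(\lambda,s)\mapsto(\lambda,T'\Ric(\lambda,s))$ is biholomorphic near the origin. Hence there is a holomorphic curve~$s(\lambda)$ in~$\mathcal X$ with~$s(0)=0$ and
\begin{equation}
\label{eq:ift}
  \|s-s(\lambda)\|\le C\,\|T'\Ric(\lambda,s)\|\qquad\text{for all }(\lambda,s)\text{ near }(0,0).
\end{equation}

The sequence supplies approximate solutions of~$\Ric=0$ to every order. Fix~$j\ge1$ and let~$\Gamma^{(j)}=\Gamma_0\Gamma_1\cdots\Gamma_{j-1}$ be the product of the gauge transformations of Theorem~\ref{thm:transforms}. It is polynomial in~$\lambda$, has determinant~$(-\lambda)^j$, and equals~$P^+_0\cdots P^+_{j-1}$ at~$\lambda=0$. For~$p\ge1$ the kernel of~$P^+_{p-1}$ is~$L^-_p$, by~\eqref{eq:perp}, and this line is everywhere different from~$L^+_p$, by Lemma~\ref{lem:lines}. So~$\Gamma^{(j)}(0)$ maps~$L^+_j$ isomorphically onto~$L$. For small~$\lambda$ the bundle~$\Gamma^{(j)}(\lambda)L^+_j$ is therefore the graph of a section~$s_j(\lambda)$, which is holomorphic in~$\lambda$ and satisfies~$s_j(0)=0$. If~$e$ is the first column of an adapted frame for~$a^j$, then
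\[
 \det\bigl(\Gamma^{(j)}e,\nabla^\lambda(\Gamma^{(j)}e)\bigr)
 =(-\lambda)^j\det(e,\nabla_j^\lambda e)=(-\lambda)^j(V_j\,dz-\lambda\bar U_j\,d\bar z).
\]
Thus~$\Ric(\lambda,s_j(\lambda))=O(\lambda^j)$ in~$\mathcal Y$. By~\eqref{eq:ift} we get~$s_j(\lambda)-s(\lambda)=O(\lambda^j)$, and hence~$\Ric(\lambda,s(\lambda))=O(\lambda^j)$. As~$j$ is arbitrary, the holomorphic function~$\Ric(\lambda,s(\lambda))$ vanishes identically. So~$\nabla^\lambda$ has a parallel line subbundle for small~$\lambda\neq0$.

Now take two loops with the same base point, and let~$M(\lambda)$ be the commutator of their holonomies. It is holomorphic on~$\C^*$. By reducibility~$\tr M(\lambda)=2$ for small~$\lambda$, and hence for all~$\lambda$. For~$|\lambda|=1$ the matrix~$M(\lambda)$ lies in~$SU(2)$, so it is the identity. Therefore~$M\equiv I$.
\end{proof}

\begin{lemma}
\label{lem:factor}
If every~$\nabla^\lambda$ has abelian holonomy, then~$\delta_p\equiv0$ for all~$p\in\Z$. Moreover, there is a current~$\tilde a$ on~$\C$ such that~$a=w^*\tilde a$ on the universal cover of~$S$, where~$w$ is a primitive of~$\omega$.
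\end{lemma}
\begin{proof}
An abelian subgroup of~$SL(2,\C)$ commutes with some non-zero traceless matrix. So for each~$\lambda$ there is a traceless $\nabla^\lambda$-parallel endomorphism~$Y_\lambda$ of $L^2$-norm one. It satisfies
\[
  \nabla_{\bar z}Y_\lambda=\tfrac12\lambda[A^\dagger,Y_\lambda],\qquad [A,Y_\lambda]=-2\lambda\nabla_zY_\lambda.
\]
By elliptic estimates for the first equation, $Y_\lambda$ converges smoothly along some sequence~$\lambda\to0$. The limit~$Y$ is non-zero, traceless and holomorphic, and it commutes with~$A$. Hence~$Y=\nu A/h$ away from the zeros of~$\omega$, for a holomorphic function~$\nu$. The function~$\det Y=-\nu^2$ is holomorphic on the compact surface~$S$, so~$\nu$ is a non-zero constant. Thus~$A/h$ is bounded, which means that~$\delta_0\equiv0$. The same argument applies to every~$a^p$.

Next let~$q$ be a zero of~$\omega$ of order~$k$. On a disc around~$q$ choose a coordinate such that~$z^{k+1}$ is a primitive of~$\omega$, and write~$a=f^{-1}df$. The matrix~$B_p=A_p/h$ is the involution with eigenlines~$L^+_p$ and~$L^-_p$. These lines are distinct everywhere, and~$L^\pm_p$ is the $i$-eigenline of~$(f^p)^{-1}f^{p\pm1}$. So~$B_p$ is a fixed smooth function of~$(f^{p-1},f^p,f^{p+1})$, and the sequence solves the system
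\begin{equation}
\label{eq:system}
  df^p=f^p\,(B_p\,\omega-B_p^\dagger\,\bar\omega),\qquad p\in\Z.
\end{equation}
The rotation~$\tau(z)=e^{2\pi i/(k+1)}z$ preserves~$\omega$. Hence the maps~$f^p\circ\tau$ solve the same system, and they have the same values at~$q$. If the $j$-jets of~$f^p$ and~$f^p\circ\tau$ at~$q$ agree for all~$p$, then so do the $(j+1)$-jets, by~\eqref{eq:system}. By analyticity~$f^p\circ\tau=f^p$. So each~$f^p$ is a continuous function of~$z^{k+1}$. Applying~\eqref{eq:system} in this variable shows inductively that these functions are of class~$C^j$ for every~$j$. They are harmonic away from the origin, and hence everywhere.

Thus every point of~$S$ has a neighbourhood which a primitive of~$\omega$ maps onto a disc, and on which~$a$ is the pull-back of a current on that disc. Consider all germs of these currents and of their translates. Since~$S$ is compact, there is an~$\varepsilon>0$ such that each of these germs extends to the disc of radius~$\varepsilon$ about its base point, with all germs of the extension again in the collection. So each germ can be continued analytically along every path in~$\C$. The monodromy theorem gives a current~$\tilde a$ on~$\C$. The identity~$a=w^*\tilde a$ holds on an open set, and by analyticity on the whole universal cover.
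\end{proof}

\begin{theorem}
\label{thm:main}
Let~$f\colon S\to S^3$ be a harmonic map from a compact Riemann surface of genus~$g$, with Hopf differential~$-\omega^2\not\equiv0$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The map~$f$ takes values in a great circle, or it is a holomorphic map onto a torus followed by a harmonic map of that torus. All~$f^p$ have the same energy.
\item[(b)] The integers~$c_\pm$ satisfy~$2\le c_\pm\le4g-4$, and there are real constants~$\alpha_\pm,\beta_\pm,\gamma_\pm$ such that, for all sufficiently large~$\pm p$,
\begin{equation}
\label{eq:growth}
  E(f^p)=\pi c_\pm\,p^2+\alpha_\pm\,p+\beta_\pm+(-1)^p\gamma_\pm.
\end{equation}
\end{enumerate}
In case~(b) the sequence contains infinitely many maps that are pairwise non-congruent, even after holomorphic reparametrization.
\end{theorem}
\begin{proof}
Put~$D_p=\sum_q\delta_p(q)$. By Lemma~\ref{lem:local} we have~$D_p+D_{p+1}=c_\pm$ for large~$\pm p$, so there~$D_p-\frac12c_\pm$ is a constant multiple of~$(-1)^p$. Solving the recurrence of Lemma~\ref{lem:energy} gives~\eqref{eq:growth}. Lemma~\ref{lem:local} also gives~$c_\pm\le\sum_q2k(q)=4g-4$, and~$c_\pm\ge2$ unless~$c_\pm=0$. So~(b) holds if neither~$c_+$ nor~$c_-$ is zero.

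Suppose that one of them is zero. By Lemmas~\ref{lem:holonomy} and~\ref{lem:factor} all defects vanish. Then~$E_p$ is a positive affine function on~$\Z$, so it is constant. Furthermore the lift of~$f$ is~$\Phi\circ w$ for a harmonic map~$\Phi\colon\C\to S^3$. By analyticity~$\Phi$ is invariant under the group~$\Lambda\subset\C$ of periods of~$\omega$. This group spans~$\C$ over~$\R$, for otherwise the real part of a non-zero multiple of~$w$ would be a non-constant harmonic function on~$S$. So either~$\Lambda$ is a lattice or its closure contains a line. In the first case~$f$ factors through the holomorphic map~$S\to\C/\Lambda$ induced by~$w$. In the second case~$\Phi$ depends on one linear coordinate only, so it parametrizes a geodesic. Thus~(a) holds.

The two cases exclude each other because of the behaviour of the energy. The last assertion holds because congruences and holomorphic reparametrizations preserve the energy.
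\end{proof}

Every map of the kind described in~(a) does fall under that case. For maps into a great circle we saw this in Section~\ref{sec:transforms}. On a torus~$\omega$ has no zeros, so the energy is constant by Lemma~\ref{lem:energy}, and the transforms commute with pull-back. In two situations Lemma~\ref{lem:local} determines the energy of every member of the sequence.

\begin{corollary}
\label{cor:exact}
\begin{enumerate}
\item[(a)] Let~$f$ be a harmonic map into~$S^3$ from a compact surface of genus~$g_0\ge2$, whose Hopf differential is non-zero and has only simple zeros. Then, on the double cover~$S$,
\[
  E(f^p)=E(f^0)+4\pi(g_0-1)\bigl(3p^2-\tfrac12(1-(-1)^p)\bigr)\qquad\text{for all }p\in\Z.
\]
\item[(b)] Let~$f\colon S\to S^3$ be as in Theorem~\ref{thm:main}. If~$f$ maps into a great 2-sphere, $df$ vanishes nowhere and~$\omega$ has only simple zeros, then
\[
  E(f^p)=E(f)+4\pi(g-1)p^2\qquad\text{for all }p\in\Z.
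\]
\end{enumerate}
\end{corollary}
\begin{proof}
In~(a) the form~$\omega$ has~$4g_0-4$ zeros, at the ramification points, each of order~$k=2$. The differential of the original map is non-zero at the branch points, since the Hopf differential would otherwise have a multiple zero. So the differential of the lift has simple zeros, and~$\delta_0=1$. The covering involution fixes these points and changes the sign of~$\omega$, so it takes~$f^p$ to~$f^{-p}$. In~(b) we have~$k=\delta_0=1$ at each of the~$2g-2$ zeros, and~$f^p$ is congruent to~$f^{-p}$ by~\eqref{eq:isometry}.

In both cases, therefore, $E_p=E_{-p}$, and at each zero~$\delta_p=\delta_{-p}$ and~$m_0\le\delta_0=1$. We are in case~(b) of Lemma~\ref{lem:local}, and by~\eqref{eq:local} the interval~$J$ is symmetric under~$p\mapsto-1-p$. If it were non-empty, it would contain~$-1$ and~$0$, which would give~$\delta_0=0$. So~$\delta_p+\delta_{p+1}=k+1$ for all~$p$. In~(a) this means~$\delta_p=1$ for even~$p$ and~$\delta_p=2$ for odd~$p$. In~(b) it means~$\delta_p=1$ for all~$p$. The stated formulas are the even solutions of the recurrence in Lemma~\ref{lem:energy}.
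\end{proof}

\begin{remarks}
\label{rem:remarks}
\begin{enumerate}
\item Both parts of the corollary have examples. The second fundamental form of Lawson's minimal surface~$\xi_{g,1}$ defines a holomorphic quadratic differential with four zeros of order~$g-1$~\cite{lawson}. The left translate of the unit normal to the identity is a map into~$S^2$, and locally it is the Gauss map of the constant mean curvature cousin in~$\R^3$. So it is harmonic, its differential vanishes nowhere, and its Hopf differential is a non-zero constant multiple of that quadratic differential. For~$g=2$ part~(a) applies. For~$g=3$ part~(b) applies, after passing to an unbranched double cover if necessary. Hence the bound~$4g-4$ in Theorem~\ref{thm:main} is attained.
\item Theorem~\ref{thm:main} shows that~$c_+=0$ if and only if~$c_-=0$, but we have not proved that~$c_+=c_-$ in general. Equality holds whenever the original Hopf differential is not a square, or~$f$ maps into a great 2-sphere, since then~$E_p=E_{-p}$. By Lemma~\ref{lem:local} it can fail only if, at some zero, the interval~$J$ is a half-line. We do not know whether this can happen on a compact surface.
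\end{enumerate}
\end{remarks}

\section{Closed $H$-surfaces and almost complex surfaces in~$\nks$}
\label{sec:acsurfaces}

For simply connected surfaces, harmonic maps into~$S^3$ correspond to $H$-surfaces in~$\R^3$ and to almost complex surfaces in~$\nks$~\cite{bddv,dvv}. On a compact surface the three objects need not be single-valued together. Their common current always is, and this is enough to apply Section~\ref{sec:compact}. We allow all these surfaces to have singular points.

A map~$X\colon S\to\R^3$ satisfies the $H$-surface equation~$X_{xx}+X_{yy}=-2X_x\times X_y$ if and only if~$A=-iX_z$ defines a current~$a$. The Dirichlet energy of~$X$ is~$E(a)$.

For the almost complex structure of~$\nks$ as given in~\cite[Section~5]{dvv}, a map~$\psi=(\psi_1,\psi_2)$ is pseudo-holomorphic if and only if~$\psi_2^{-1}\p\psi_2=\zeta\,\psi_1^{-1}\p\psi_1$, where~$\zeta=e^{i\pi/3}$. Equivalently,
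\[
  \psi_1^{-1}d\psi_1=a_\zeta,\qquad\psi_2^{-1}d\psi_2=a_{\bar\zeta}
\]
for some $\mathfrak{su}(2)$-valued one-form~$a$. The curvature of~\eqref{eq:family} is a combination of~$\lambda^{-1},1,\lambda$ and vanishes at~$-1,\zeta,\bar\zeta$. So~$a$ is a current. The area of~$\psi$ in the nearly K\"ahler metric is~$3\int_S|A|^2\,dx\,dy=\frac32E(a)$.

In both settings the holomorphic differential of the surface is a non-zero constant multiple of the Hopf differential of~$a$; see~\cite[Theorem~5.1]{dvv}. As before, we pass to the double cover if it is not a square.

\begin{corollary}
Let~$S$ be compact, and let~$\Psi$ be an $H$-surface~$X\colon S\to\R^3$ or an almost complex surface~$\psi\colon S\to\nks$ whose holomorphic differential is not identically zero. Then every member of the sequence of~$\Psi$ is a surface of the same kind, single-valued on~$S$. Either~$\Psi$ factors through a holomorphic map onto a torus, or the numbers~$E(X^p)$, respectively~$\frac23\operatorname{Area}(\psi^p)$, satisfy~\eqref{eq:growth} with~$2\le c_\pm\le4g-4$.
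\end{corollary}
\begin{proof}
From~$F^{-1}dF=\Omega(-1)$, \eqref{eq:frame} and~\eqref{eq:plus} we get~$A^+-A=i\,\p n^+$. Hence~$X^+=X-n^+$ is an $H$-surface with current~$a^+$. Up to a sign convention, this is the formula of~\cite[Lemma~5.6]{dvv}. For~$|\lambda|=1$, a constant multiple~$\hat\Gamma(\lambda)$ of~$\Gamma(\lambda)$ takes values in~$SU(2)$. By Theorem~\ref{thm:transforms},
\[
 \psi^+=\bigl(\psi_1\hat\Gamma(\zeta),\,\psi_2\hat\Gamma(\bar\zeta)\bigr)
\]
is an almost complex surface with current~$a^+$. Both maps are defined on~$S$, and the same holds for the other transform.

If neither~$c_+$ nor~$c_-$ is zero, the growth formula follows as in Theorem~\ref{thm:main}. Otherwise Lemmas~\ref{lem:holonomy} and~\ref{lem:factor} give~$\Psi=\tilde\Psi\circ w$ on the universal cover, where~$\tilde\Psi$ is a surface of the same kind, defined on~$\C$ and invariant under the period group~$\Lambda$. If~$\Lambda$ is not a lattice, then~$\tilde\Psi$ depends on one linear coordinate only and is periodic in it. An $H$-surface of this form is affine and bounded, hence constant. A pseudo-holomorphic map of rank at most one is constant as well. This contradicts the hypothesis, so~$\Lambda$ is a lattice and~$\Psi$ factors through~$\C/\Lambda$.
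\end{proof}

\begin{thebibliography}{99}

\bibitem{al} M.~J. Ablowitz and J.~F. Ladik, \emph{Nonlinear differential-difference equations and Fourier analysis}, J. Math. Phys. \textbf{17} (1976), 1011--1018.

\bibitem{bg} I.~V. Barashenkov and B.~S. Getmanov, \emph{Multisoliton solutions in the scheme for unified description of integrable relativistic massive fields. Non-degenerate $sl(2,\C)$ case}, Comm. Math. Phys. \textbf{112} (1987), 423--446.

\bibitem{bp} I.~V. Barashenkov and D.~E. Pelinovsky, \emph{Exact vortex solutions of the complex sine-Gordon theory on the plane}, Phys. Lett. B \textbf{436} (1998), 117--124.

\bibitem{bddv} J.~Bolton, F.~Dillen, B.~Dioos and L.~Vrancken, \emph{Almost complex surfaces in the nearly K\"ahler $S^3\times S^3$}, Tohoku Math. J. \textbf{67} (2015), 1--17.

\bibitem{bfpp} F.~E. Burstall, D.~Ferus, F.~Pedit and U.~Pinkall, \emph{Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras}, Ann. of Math. \textbf{138} (1993), 173--212.

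\bibitem{cp} N.~Correia and R.~Pacheco, \emph{Adding a uniton via the DPW method}, arXiv:0712.1551.

\bibitem{dv} B.~Dioos and J.~Van der Veken, \emph{The Bonnet problem for harmonic maps to the three-sphere}, Adv. Geom. \textbf{19} (2019).

\bibitem{dvv} B.~Dioos, J.~Van der Veken and L.~Vrancken, \emph{Sequences of harmonic maps in the 3-sphere}, arXiv:1408.4414.

\bibitem{heller} S.~Heller, \emph{A spectral curve approach to Lawson symmetric CMC surfaces of genus 2}, arXiv:1209.3200.

\bibitem{hitchin} N.~J. Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem{lawson} H.~B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem{lp} K.~Leschke and F.~Pedit, \emph{Sequences of Willmore surfaces}, arXiv:math/0610648.

\bibitem{uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

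\bibitem{valli} G.~Valli, \emph{On the energy spectrum of harmonic 2-spheres in unitary groups}, Topology \textbf{27} (1988), 129--136.

\bibitem{vek} V.~E. Vekslerchik, \emph{An $O(3,1)$ nonlinear $\sigma$-model and the Ablowitz--Ladik hierarchy}, J. Phys. A \textbf{27} (1994), 6299--6313.

\end{thebibliography}

\end{document}
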